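\documentclass[10pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\vv}{\mathbf v}
\newcommand{\qq}{\mathbf q}
\newcommand{\iO}{\int_\Omega}

\title{Kernel-independent separation for planar nonlocal Cahn--Hilliard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the convective nonlocal Cahn--Hilliard equation with constant mobility and logarithmic entropy in a bounded planar domain. The known lower bounds for the distance of a solution from the pure phases require a kernel of class $W^{1,1}$ or of fractional type, and they depend on that kernel. We first show that this distance stays bounded below in the nonlocal-to-local limit, for arbitrary radial approximations of the Dirichlet energy. We then prove instantaneous strict separation for every radially nonincreasing kernel which is strong enough at one length scale. The constant depends on the kernel only through that length, and not on the initial energy. No smoothness, scaling property or upper bound is imposed, so that kernels of order zero are included. Both results extend to the nonlocal Model H.
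\end{abstract}

\section{Introduction}

The nonlocal Cahn--Hilliard equation with a singular entropy has been analysed for several classes of interaction kernels, see \cite{ABG,DRST,DST1,DST2,GGG17}. In a bounded domain $\Omega\subset\R^2$, and with a prescribed velocity $\vv$, it takes the form
\begin{equation}\label{model}
\begin{cases}
\partial_tu+\operatorname{div}(u\vv)=\Delta\mu,\qquad \mu=\cL u+F'(u)-\theta_0u,&\text{in }\Omega\times(0,\infty),\\
(\nabla\mu-u\vv)\cdot\mathbf n=0,&\text{on }\partial\Omega\times(0,\infty),\\
u(0)=u_0,&\text{in }\Omega.
\end{cases}
\end{equation}
Here $u$ is the relative concentration of a binary mixture, $\mu$ is the chemical potential, and
\[
\cL u(x)=\iO J(|x-y|)\big(u(x)-u(y)\big)\,dy,\qquad
F(s)=\frac12\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big).
\]
The kernel $J$ is nonnegative, and $\cL$ is understood in the sense of forms when $J$ is not integrable. We have chosen units in which the temperature equals one, and $\theta_0$ is the critical temperature.

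Our goal is the strict separation estimate
\begin{equation}\label{sep}
\|u(t)\|_{L^\infty(\Omega)}\le1-\delta\qquad\text{for all }t\ge\tau>0,
\end{equation}
with a constant $\delta>0$ which does not deteriorate as the kernel varies.

For the local equation, where $\cL=-\Delta$, estimate \eqref{sep} in two dimensions is due to Miranville and Zelik \cite{MZ}. In \cite{GGM}, and on evolving surfaces in \cite{CEGP}, it is derived from a bound for $\mu$ in $L^\infty(\tau,T;H^1)$, the Moser--Trudinger inequality and elliptic regularity. Nonlocal energies arise from particle systems \cite{GL}. For kernels in $W^{1,1}$, separation was proved by Gal, Giorgini and Grasselli \cite{GGG17} in two dimensions and by Poiatti \cite{P} in three; see also \cite{G}, and \cite{MPGGP} for Lipschitz domains. In that case the equation is of second order, and the convolution is treated as a drift. Fractional energies and more general entropies are considered in \cite{GGG23,GP}.

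These results leave two questions open.
\begin{itemize}
\item \emph{Does separation survive the local limit?} If $\rho^2J_\varepsilon(\rho)$ is a suitably normalised approximate identity, then $\cL_\varepsilon\to-\Delta$ and the solutions converge \cite{AH,DRST,DST1,DST2,HKP}. However, the available constant $\delta_\varepsilon$ depends on $\|J_\varepsilon\|_{W^{1,1}}$, which diverges. Hurm, Knopf and Poiatti point out this lack of uniformity, which prevents them from using separation of the nonlocal solutions in their convergence proof \cite[Sections 1 and 4.5]{HKP}.
\item \emph{Does separation hold between the integrable and the fractional regimes?} The typical example is the kernel of order zero $J(\rho)=\rho^{-2}$, a singularity which occurs in \cite{DRST,DST1}. The operator $\cL$ then neither acts as a drift nor gains any positive number of derivatives. To our knowledge \eqref{sep} was not known for such a kernel, even a fixed one.
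\end{itemize}

We answer both in the affirmative. Theorem \ref{main1} gives a single $\delta$ for all radial kernels which are sufficiently concentrated. Theorem \ref{main2}, the main result, gives a single $\delta$ for all nonincreasing kernels which dominate the concave part of the potential at a given length $r_0$. The proofs are two-dimensional, and we make no claim about three dimensions.

Let us describe the argument. We start, as in \cite{CEGP,GGM,MZ}, from the $H^1$ bound on $\mu$ and from the comparison of $F'(u)$ with $\mu$ in $L^p$. Elliptic regularity is not available uniformly in $J$, so we work with the second variation $Z$ of the energy in the direction $\partial_tu$. This quantity is integrable in time. A logarithmic form of the Moser--Trudinger inequality gives $\ln F''(u)\le C\sqrt{1+\ln Z}$. Hence it suffices to show that
\[
\ln F''(u)\le K\quad\Longrightarrow\quad\ln Z=o(K^2).
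\]
We associate with $Z$ the length $Z^{-1/2}$. The growth of $Z$ can be controlled when the interaction is very strong at this length. It can also be controlled when the strength of the interaction changes little over the neighbouring $O(K)$ dyadic scales. Whatever the kernel, only $O(K^2/\ln K)$ dyadic scales are of neither kind, and this is just enough.

Section \ref{sec:ass} lists the assumptions. Section \ref{sec:weak} constructs the solutions and reduces \eqref{sep} to the implication above. The two classes of kernels are treated in Sections \ref{sec:first} and \ref{sec:second}, and the coupling with the Navier--Stokes equations in Section \ref{sec:H}. Two technical proofs are deferred to Appendix \ref{app:tech}, and Appendix \ref{app:ineq} states the results that we quote.

\section{Kernel and velocity: assumptions}\label{sec:ass}

Let $\Omega\subset\R^2$ be a bounded, connected, smooth domain of diameter $d$. We fix $\theta_0\ge0$, $m_0\in[0,1)$ and $\tau\in(0,1]$. A \emph{kernel} is a measurable function $J:(0,\infty)\to[0,\infty)$ such that $\int_0^dJ(\rho)\rho^3\,d\rho<\infty$. Its values on $[d,\infty)$ play no role and are set to zero. We work under one or the other of the following hypotheses.

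\medskip\noindent
\textbf{Assumption $\mathbf A_J(\kappa,\varepsilon)$.} For given $\kappa,\varepsilon>0$, we have $\int_0^\varepsilon J(\rho)\rho^3\,d\rho\ge\kappa$.

\medskip\noindent
\textbf{Assumption $\mathbf B_J(r_0)$.} The kernel is nonincreasing and, for a given $r_0\in(0,1]$,
\begin{equation}\label{BJ}
\int_0^d\min\Big\{1,\frac{\rho^2}{r_0^2}\Big\}J(\rho)\rho\,d\rho\ge C_\Omega\,\theta_0 .
\end{equation}
The constant $C_\Omega$ depends only on $\Omega$ and is fixed in Section \ref{sec:scales}.

\medskip
The velocity is always subject to

\medskip\noindent
\textbf{Assumption $\mathbf A_\vv$.} $\displaystyle\sup_{t\ge0}\int_t^{t+1}\big(\|\vv\|_{H^2(\Omega)}^2+\|\partial_t\vv\|_{L^2(\Omega)}^2\big)\le C_\vv$.

\medskip\noindent
In particular, $\vv(t)$ is bounded in $H^1(\Omega)$ uniformly in $t$.

\begin{remark}
Some lower bound on $J$ is needed, since \eqref{model} is a forward--backward equation if $J=0$ and $\theta_0>1$. We do not try to optimise $C_\Omega$. Every nonincreasing kernel with $\int_0^dJ(\rho)\rho\,d\rho=\infty$ satisfies \eqref{BJ} for some $r_0$. The kernels $(1-s)\rho^{-2-2s}$ satisfy it with the same $r_0$ for all $s\in[0,1)$.
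\end{remark}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and the norm of $L^2(\Omega)$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\bar z$ for the mean of $z$. Let $\cN$ be the inverse of $-\Delta$ with Neumann conditions on elements of zero mean. We norm $H^1(\Omega)'$ by $\|z\|_*^2=\|\nabla\cN(z-\bar z)\|^2+\bar z^2$. Finally, we set $[z](x,y)=z(x)-z(y)$ and
\[
\E(z,\zeta)=\frac12\iO\iO J(|x-y|)\,[z]\,[\zeta],\qquad\E(z)=\E(z,z),\qquad V_J=\{z\in L^2(\Omega):\E(z)<\infty\}.
\]

\noindent\textbf{Convention on constants.} Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\Omega$, $\theta_0$, $m_0$, $\tau$, $C_\vv$, and on $\kappa$ or $r_0$. They never depend on the approximation indices, or on the parameters $A$, $\Lambda$ and $p$ used below.

\section{Weak solutions and their approximation}\label{sec:weak}

\subsection{Weak formulation}

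Put $f=F'=\operatorname{artanh}$. The set of admissible data is
\[
\mathcal I_0=\{u_0\in V_J:\ |u_0|\le1\text{ a.e.},\ |\bar u_0|\le m_0\}.
\]
A \emph{weak solution} of \eqref{model} is a pair $(u,\mu)$ with $u(0)=u_0$ and $|u|<1$ a.e., such that
\[
u\in L^\infty(0,T;V_J)\cap H^1(0,T;H^1(\Omega)'),\qquad\mu\in L^2(0,T;H^1(\Omega)),\qquad f(u)\in L^2(0,T;L^2(\Omega))
\]
for every $T$, and such that for a.e.\ $t$, all $\eta\in H^1(\Omega)$ and all $\zeta\in V_J$,
\[
\langle\partial_tu,\eta\rangle+(\nabla\mu,\nabla\eta)=(u\vv,\nabla\eta),\qquad(\mu,\zeta)=\E(u,\zeta)+(f(u)-\theta_0u,\zeta).
\]

Let $\E_n$ and $\cL_n$ correspond to the bounded kernel $J_n=\min\{J,n\}$. In this section we suppose that, for all large $n$,
\begin{equation}\label{gar}
2\theta_0\|z\|^2\le\E_n(z)+C\|z\|_*^2\qquad\text{for all }z\in L^2(\Omega).
\end{equation}
This is verified under $\mathbf A_J$ in Section \ref{sec:first} and under $\mathbf B_J$ in Section \ref{sec:second}.

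\subsection{Galerkin approximation}

Let $\psi$ be smooth and nonincreasing, with $\psi=1$ on $(-\infty,0]$ and $\psi=0$ on $[1,\infty)$, and let $\sigma_n(s)=\int_0^s\psi(|y|-n)\,dy$. Since $f'=\cosh^2f$, we regularise $f$ by solving
\[
f_n'=\cosh^2\sigma_n(f_n),\qquad f_n(0)=0.
\]
The function $f_n$ is smooth, odd, and convex on $[0,\infty)$. It has bounded first and second derivatives, and it equals $f$ on $[-\tanh n,\tanh n]$. Moreover,
\begin{equation}\label{fn}
1\le f_n'\le e^{2|f_n|},\qquad|f_n''|\le2(f_n')^2,\qquad|f_n(s)|\ge n|s|\ \text{ for }|s|\ge1.
\end{equation}
The primitives $F_n(s)=\int_0^sf_n$ increase to $F$, extended by $+\infty$ outside $[-1,1]$. For $n\ge8(\theta_0+1)$ and $|m|\le m_0$ we have
\begin{equation}\label{coer}
f_n(s)(s-m)\ge\tfrac12F_n(s)+c|f_n(s)|+(\theta_0+1)(s-m)^2-C,\qquad F_n(s)\ge(\theta_0+1)s^2-C.
\end{equation}
Indeed, $f_n(s)(s-m)$ is at least $F_n(s)-F(m)$ by convexity. It is at least $\frac{1-m_0}2|f_n(s)|$ for $|s|\ge\frac{1+m_0}2$, and at least $\frac n2(s-m)^2$ for $|s|\ge1$.

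Fix a smooth bounded function $\chi$ with $|\chi'|\le1$ and $\chi(s)=s$ on $[-1,1]$. The approximate problem is
\begin{equation}\label{Pn}
\langle\partial_tu,\eta\rangle+(\nabla\mu,\nabla\eta)=(\qq,\nabla\eta)\quad\forall\eta\in H^1(\Omega),\qquad\mu=\cL_nu+f_n(u)-\theta_0u,\qquad\qq=\chi(u)\vv,
\end{equation}
with $u(0)=u_0\in\mathcal I_0$. We use the notation
\[
w=\partial_tu,\qquad a=f_n'(u),\qquad Y=\E_n(w)+\iO aw^2,\qquad Q=Y-\theta_0\|w\|^2 .
\]
With $\beta=C(\|\vv\|_\infty^2+\|\partial_t\vv\|^2)$, we have
\begin{equation}\label{qt}
\|\partial_t\qq\|^2\le\beta\,(1+\|w\|^2),\qquad\int_t^{t+1}\beta\le C .
\end{equation}

\begin{prop}\label{prop:gal}
For large $n$, problem \eqref{Pn} has a solution such that
\begin{equation}\label{estT}
\sup_{[0,T]}\Big(\E_n(u)+\iO F_n(u)\Big)+\int_0^T\big(\|\mu\|_{H^1}^2+\|w\|_*^2\big)\le C_T,
\end{equation}
where $C_T$ also depends on $T$ and $\E(u_0)$, but not on $n$. Furthermore, for a.e.\ $t\ge\tau/2$,
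\begin{equation}\label{est}
\|u(t)\|+\|\mu(t)\|_{H^1}+\|w(t)\|_*+\int_t^{t+1}Y\le C,
\end{equation}
and, for a.e.\ $t>0$,
\begin{equation}\label{fLp}
\|f_n(u)\|_p\le2\|\mu\|_p+C,\qquad2\le p\le\infty.
\end{equation}
\end{prop}

\begin{proof}
We project \eqref{Pn} and $u_0$ onto the span of the first $j$ Neumann eigenfunctions, denote the projector by $P_j$, and omit the index $j$ for now. The mean of $u$ is conserved. Set $z=u-\bar u_0$. Testing with $\cN z$ and using \eqref{coer}, we find
\[
\frac d{dt}\|z\|_*^2+\|z\|^2+\E_n(u)+\iO F_n(u)\le C.
\]
Since $\|z(0)\|_*\le C$, it follows that $\|z\|_*\le C$ and $\int_t^{t+1}\big(\E_n(u)+\iO F_n(u)\big)\le C$ for all $t\ge0$.

Testing with $\mu$ gives
\[
\frac d{dt}\Big(\frac12\E_n(u)+\iO\big(F_n(u)-\tfrac{\theta_0}2u^2\big)\Big)+\frac12\|\nabla\mu\|^2\le C.
\]
The equation shows that $\big|\,\|w\|_*-\|\nabla\mu\|\,\big|\le C$. By \eqref{coer} we also have $c\|f_n(u)\|_1\le(\mu,z)+C\le C(1+\|\nabla\mu\|)$, so that $\|\mu\|_{H^1}\le C(1+\|\nabla\mu\|)$. This proves \eqref{estT}. Starting from a time in $(0,\tau/4)$ at which the energy is at most $C$, and arguing likewise on later intervals, we obtain $\|u(t)\|+\int_t^{t+1}\|w\|_*^2\le C$ for $t\ge\tau/4$.

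Next we differentiate in time and test with $\cN w$. This gives $\frac12\frac d{dt}\|w\|_*^2+Q=(\partial_t\qq,\nabla\cN w)$. By \eqref{gar} and \eqref{qt},
\[
\frac d{dt}\|w\|_*^2+\frac12Y\le C(1+\beta)(1+\|w\|_*^2),
\]
and the uniform Gronwall lemma yields \eqref{est}.

Along a subsequence, $u^j\to u$ in $C([0,T];H^1(\Omega)')$ and weakly in $L^2(0,T;L^2(\Omega))$, for every $T$. The map $\mathcal Az=\cL_nz+f_n(z)-\theta_0z$ is Lipschitz on $L^2(\Omega)$, and
\[
(\mathcal Az-\mathcal A\zeta,z-\zeta)\ge\|z-\zeta\|^2-C\|z-\zeta\|_*^2 .
\]
Since $\int_0^T(\mathcal Au^j,u^j-P_ju)=\int_0^T(\mu^j,u^j-P_ju)\to0$, the convergence is strong in $L^2(0,T;L^2(\Omega))$. Thus $u$ solves \eqref{Pn}, and the bounds persist by lower semicontinuity.

Applying \eqref{gar} to indicator functions of shrinking discs shows that $\iO J_n(|x-y|)\,dy\ge2\theta_0$ for a.e.\ $x$. Hence, for every measurable $b\ge1$ and every $z\in L^2(\Omega)$,
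\begin{equation}\label{qual}
|z|\le|\cL_nz+(b-\theta_0)z|+n\|z\|_1\qquad\text{a.e.\ in }\Omega.
\end{equation}
In particular $u(t)\in L^p(\Omega)$ for all finite $p$. We may therefore multiply the equation for $\mu$ by $|f_n(u)|^{p-2}f_n(u)$. The nonlocal term is nonnegative, so $\|f_n(u)\|_p\le\|\mu\|_p+\theta_0\|u\|_p$. Now \eqref{fLp} follows from \eqref{fn}, the case $p=\infty$ being a limit.
\end{proof}

\begin{prop}\label{prop:lim}
For each $u_0\in\mathcal I_0$, problem \eqref{model} has a unique weak solution $(u,\mu)$. The solutions of Proposition \ref{prop:gal} satisfy $u_n\to u$ in $L^2(0,T;L^2(\Omega))$ and $\mu_n\rightharpoonup\mu$ in $L^2(0,T;H^1(\Omega))$ for every $T$.
\end{prop}

\begin{proof}
By \eqref{estT}, along a subsequence $\mu_n\rightharpoonup\mu$, and $u_n\to u$ in $C([0,T];H^1(\Omega)')$ and weakly in $L^2(0,T;L^2(\Omega))$. Since $\E_n$ and $F_n$ are convex and increase with $n$, we have $u\in L^\infty(0,T;V_J)$ and
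\[
\int_0^T\!\!\iO F(u)\le\liminf_n\int_0^T\!\!\iO F_n(u_n)<\infty .
\]
For $n\ge i$ we have $|(\E_n-\E_i)(u_n,\zeta)|^2\le C_T(\E-\E_i)(\zeta)$. Therefore $\int_0^T\E_n(u_n,\zeta)\to\int_0^T\E(u,\zeta)$ for all $\zeta\in L^2(0,T;V_J)$.

Let $z_n=u_n-u$. By \eqref{gar} and $F_n''\ge1$,
\[
\tfrac12\|z_n\|^2\le(\mu_n+\theta_0u,z_n)-\E_n(u,z_n)+\iO\big(F(u)-F_n(u_n)\big)+C\|z_n\|_*^2 .
\]
After integration in time, the upper limit of the right-hand side is nonpositive. So $u_n\to u$ strongly and, along a subsequence, a.e. By \eqref{fLp}, $f_n(u_n)$ is bounded in $L^2(0,T;L^2(\Omega))$. Fatou's lemma gives $|u|<1$ a.e., and then $f_n(u_n)\rightharpoonup f(u)$. Hence $(u,\mu)$ is a weak solution.

The difference $z$ of two weak solutions with the same datum satisfies
\[
\frac12\frac d{dt}\|z\|_*^2+\|z\|^2\le C\|z\|_*^2+\|\vv\|_\infty\|z\|\|z\|_*,
\]
so $z=0$ by Gronwall's lemma.
\end{proof}

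\subsection{Reduction to a conditional estimate}

From now on $(u,\mu)$ denotes the solution of \eqref{Pn} for a large $n$, and we write $J,\E,\cL,f$ for $J_n,\E_n,\cL_n,f_n$. The next identity is justified in Appendix \ref{app:tech}.

\begin{lem}\label{lem:Q}
The function $g=\partial_t\mu=\cL w+(a-\theta_0)w$ belongs to $L^2_{\rm loc}(\tau/2,\infty;H^1(\Omega))$. Moreover, $Q$ is locally absolutely continuous on $(\tau/2,\infty)$, and
\[
Q'+2\|\nabla g\|^2=\iO f''(u)w^3+2(\partial_t\qq,\nabla g).
\]
\end{lem}

By \eqref{qual}, $w(t)\in L^p(\Omega)$ for a.e.\ $t>\tau/2$ and all finite $p$. This makes all the test functions used below admissible. By \eqref{gar} and \eqref{est} we can choose a constant such that $Z:=Q+C$ satisfies
\begin{equation}\label{Z}
1+\frac12\Big(\E(w)+\iO aw^2\Big)\le Z,\qquad\int_t^{t+1}Z\le C.
\end{equation}
Set $D=\|\nabla g\|$ and $X=\iO a^2|w|^3$. Lemma \ref{lem:Q}, \eqref{fn} and \eqref{qt} give
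\begin{equation}\label{ode}
Z'+D^2\le2X+2\beta Z .
\end{equation}
By \eqref{neu} we have $\|\mu\|_{W^{1,4}}\le C\sqrt Z$. Combining this with \eqref{fn}, \eqref{est}, \eqref{fLp} and \eqref{BW}, we find a constant $C_1$ such that
\begin{equation}\label{aZ}
\ln\|a\|_\infty\le2\|f(u)\|_\infty\le C_1\sqrt{1+\ln Z}\qquad\text{for a.e.\ }t>\tau/2.
\end{equation}

By \eqref{Z}, there is a constant $C_0$ such that each interval of length $\tau/4$ in $(\tau/2,\infty)$ contains a time $t_0$ with $Z(t_0)\le C_0$. Given $A>1$, we call $[t_0,t_1]\subset(\tau/2,\infty)$ an \emph{$A$-interval} if
\[
t_1-t_0\le1,\qquad Z(t_0)\le C_0,\qquad a\le A\ \text{ a.e.\ in }\Omega\times(t_0,t_1).
\]
We always write $K=\ln A$. The phrase ``for large $A$'' means ``for $A\ge C$''.

\begin{lem}\label{lem:red}
Let $K>C_1\sqrt{1+\ln C_0}$. Suppose that, for all large $n$, the inequality $C_1\sqrt{1+\ln Z}<K$ holds on every $A$-interval. Then the weak solution of \eqref{model} satisfies \eqref{sep} with $1-\delta=\tanh(K/2)$. Moreover, $\|\partial_tu\|+\|\mu\|_{W^{1,4}}\le Ce^{K^2/C_1^2}$ for a.e.\ $t\ge\tau$.
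\end{lem}

\begin{proof}
Given $t\ge\tau$, choose $t_0\in(t-\tau/4,t)$ with $Z(t_0)\le C_0$. Suppose that the continuous function $C_1\sqrt{1+\ln Z}$ reaches $K$ for the first time at some $t_1\in(t_0,t]$. By \eqref{aZ}, $[t_0,t_1]$ is an $A$-interval, which contradicts the hypothesis. Thus $C_1\sqrt{1+\ln Z}<K$ on $[\tau,\infty)$, and $|u_n|\le\tanh(K/2)$ there once $n\ge K$. We conclude by Proposition \ref{prop:lim}. Estimate \eqref{sep} holds for every $t\ge\tau$ because $u$ is weakly continuous in $L^2(\Omega)$.
\end{proof}

\section{Concentrating kernels}\label{sec:first}

\subsection{Regularisation and strict separation}

\begin{theorem}\label{main1}
Let $\kappa>0$. There exist $\varepsilon,\delta,C>0$, depending only on $\Omega,\theta_0,m_0,\tau,C_\vv$ and $\kappa$, such that the following holds under $\mathbf A_J(\kappa,\varepsilon)$ and $\mathbf A_\vv$, for every $u_0\in\mathcal I_0$.
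\begin{itemize}
\item[(i)] Problem \eqref{model} has a unique weak solution $(u,\mu)$.
\item[(ii)] $\|\partial_tu(t)\|+\|\mu(t)\|_{W^{1,4}(\Omega)}\le C$ for a.e.\ $t\ge\tau$.
\item[(iii)] $\|u(t)\|_{L^\infty(\Omega)}\le1-\delta$ for all $t\ge\tau$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:loc}
In the nonlocal-to-local limit, see for instance \cite[(A3)]{HKP}, the measures $J(\rho)\rho^3d\rho$ have a fixed mass and concentrate at the origin. If $\kappa$ is half of this mass, then $\mathbf A_J(\kappa,\varepsilon)$ eventually holds, whatever $\varepsilon$ is. The separation constant therefore stays positive in the limit. For $t\ge\tau$, the entropy can then be replaced by one smooth function, the same for all these kernels.
\end{remark}

\subsection{The cubic term for strong interactions}

The following estimate uses no structure of the kernel. It will be needed again in Section \ref{sec:second}.

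\begin{prop}\label{prop:strong}
Let $A$ be large and $B\ge A$. Suppose that
\begin{equation}\label{nashA}
A^3\|z\|^2\le\E(z)+B\|z\|_1^2\qquad\text{for all }z\in L^2(\Omega).
\end{equation}
Then $\ln Z\le C\ln B$ on every $A$-interval.
\end{prop}

\begin{proof}
Consider a time at which $a\le A$ and $Z\ge B^2$, and set $y=\|w\|_3^3$. We test $g=\cL w+(a-\theta_0)w$ with $|w|w$. The elementary Stroock--Varopoulos inequality gives $\E(w,|w|w)\ge\frac89\E(|w|^{3/2})$. Also $B\|w\|_{3/2}^3\le CBZ^{3/2}\le CZ^2$. So \eqref{nashA} implies, for large $A$,
\[
A^3y\le2\iO|g|w^2+CZ^2 .
\]
Since $\iO\cL w=0$, we have $|\bar g|\le CA\sqrt Z\le CZ$, and hence $\|g\|_{H^1}\le C(D+Z)$. By H\"older's inequality and \eqref{GN}, for $p\ge3$,
\[
\iO|g|w^2\le\|g\|_p\|w\|^{2-6/p}y^{2/p}\le C\sqrt p\,(D+Z)\,Z\,y^{2/p}.
\]
If $y\le Z^3$ we take $p=\ln Z$, so that $y^{2/p}\le e^6$. If $y>Z^3$ we take $p=12$, so that $Zy^{2/p}\le y^{1/2}$. In both cases Young's inequality gives $A^3y\le C(D^2+Z^2\ln Z)$. Thus, for large $A$,
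\[
X\le A^2y\le\tfrac12D^2+Z^2\ln Z .
\]
By \eqref{ode}, $(\ln Z)'\le2(Z+\beta)\ln Z$ a.e.\ on the set where $Z\ge B^2$. The claim follows from Gronwall's lemma, \eqref{qt} and \eqref{Z}.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

\textbf{Step 1. Coercivity.} We claim that there is $C_2=C_2(\Omega,\kappa)\ge1$ with the following property. For every $\lambda\ge1$ there is $\varepsilon(\lambda)>0$ such that $\mathbf A_J(\kappa/2,\varepsilon(\lambda))$ implies
\begin{equation}\label{nashP}
\lambda\|z\|^2\le\E(z)+C_2\lambda^2\min\{\|z\|_1,\|z\|_*\}^2\qquad\text{for all }z\in L^2(\Omega).
\end{equation}
Suppose that this fails for given $C_2$ and $\lambda$. Then there are $\varepsilon_i\to0$, kernels $J^i$ satisfying $\mathbf A_J(\kappa/2,\varepsilon_i)$, and functions $z_i$ with $\|z_i\|=1$ which violate \eqref{nashP}. We apply Lemma \ref{lem:ponce} with $\varrho_i(h)$ proportional to $|h|^2J^i(|h|)\mathbf 1_{\{|h|<\varepsilon_i\}}$. A subsequence converges in $L^2(\Omega)$ to some $z$ with
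\[
\|z\|=1,\qquad\|\nabla z\|^2\le\frac{4\lambda}{\pi\kappa},\qquad\min\{\|z\|_1,\|z\|_*\}^2\le\frac1{C_2\lambda}.
\]
By Nash's inequality and by duality, $\|z\|^2\le C(\Omega)\min\{\|z\|_1,\|z\|_*\}\|z\|_{H^1}$. This is a contradiction if $C_2$ is large in terms of $\Omega$ and $\kappa$.

\medskip\noindent
\textbf{Step 2. Choice of the constants.} If the original kernel satisfies $\mathbf A_J(\kappa,\varepsilon)$, its truncations satisfy $\mathbf A_J(\kappa/2,\varepsilon)$ for large $n$. We first require $\varepsilon\le\varepsilon(2\theta_0+1)$. Then \eqref{gar} holds, which proves (i) and fixes all the constants of Section \ref{sec:weak} independently of $\varepsilon$.

If in addition $\varepsilon\le\varepsilon(A^3)$, then \eqref{nashA} holds with $B=C_2A^6$. Proposition \ref{prop:strong} gives $\ln Z\le CK$ on every $A$-interval. We fix $A$ so large that $C_1\sqrt{1+CK}<K$, and then we fix $\varepsilon$. Lemma \ref{lem:red} yields (ii) and (iii).\qed

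\section{Nonincreasing kernels}\label{sec:second}

\subsection{Regularisation and strict separation}

\begin{theorem}\label{main2}
Let $r_0\in(0,1]$. There exist $\delta,C>0$, depending only on $\Omega,\theta_0,m_0,\tau,C_\vv$ and $r_0$, such that the following holds under $\mathbf B_J(r_0)$ and $\mathbf A_\vv$, for every $u_0\in\mathcal I_0$.
\begin{itemize}
\item[(i)] Problem \eqref{model} has a unique weak solution $(u,\mu)$.
\item[(ii)] $\|\partial_tu(t)\|+\|\mu(t)\|_{W^{1,4}(\Omega)}\le C$ for a.e.\ $t\ge\tau$.
\item[(iii)] $\|u(t)\|_{L^\infty(\Omega)}\le1-\delta$ for all $t\ge\tau$.
\end{itemize}
\end{theorem}

Proposition \ref{prop:strong} alone does not suffice here. For $J(\rho)=\rho^{-2}$, inequality \eqref{nashA} requires $\ln B$ of order $A^3$, whereas Lemma \ref{lem:red} needs a bound smaller than $(\ln A)^2$.

\subsection{Decomposition into scales}\label{sec:scales}

Let $R_r=(I-r^2\Delta)^{-1}$, with Neumann conditions. We measure regularity at length $r$ by Peetre's $K$-functional between $L^2$ and $H^1$:
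\[
k(z,r)^2=\min_{y\in H^1(\Omega)}\big(\|z-y\|^2+r^2\|\nabla y\|^2\big)=(z,z-R_rz).
\]
The minimum is attained at $y=R_rz$. The function $k(z,r)$ is nondecreasing in $r$ and at most $\|z\|$, while $k(z,r)/r$ is nonincreasing.

The operator $R_r$ has a symmetric integral kernel $\Gamma_r\ge0$ with $\iO\Gamma_r(x,y)\,dy=1$. Thus
\begin{equation}\label{rep}
(\zeta,z-R_rz)=\frac12\iO\iO\Gamma_r[\zeta][z],\qquad\text{and}\qquad(\zeta,z-R_rz)=r^2(\nabla\zeta,\nabla R_rz)\ \text{ if }\zeta\in H^1(\Omega).
\end{equation}
We also put $k_q(z,r)^q=\frac12\iO\iO\Gamma_r|[z]|^q$, so that $k_2=k$ and $k_q(z,r)\le2\|z\|_q$.

For $r\le1$ we have $(z,R_rz)\le Cr^{-2}\|z\|_*^2$. Agmon's inequality and duality give $\|R_rz\|\le Cr^{-1}\|z\|_1$. Consequently,
\begin{equation}\label{knash}
\|z\|^2\le2k(z,r)^2+Cr^{-2}\min\{\|z\|_1,\|z\|_*\}^2,\qquad0<r\le1.
\end{equation}

For $0<\rho\le d$ we define
\[
T_\rho z(x)=\rho^{-2}\int_{\Omega\cap\{|y-x|<\rho\}}z(y)\,dy,\qquad\omega_\rho=T_\rho1,\qquad\cL_\rho z=\omega_\rho z-T_\rho z,\qquad\E_\rho(z,\zeta)=(\cL_\rho z,\zeta).
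\]
The following properties are proved in Appendix \ref{app:tech}.

\begin{lem}\label{lem:ball}
With constants depending only on $\Omega$, for $0<\rho\le d$ and $z\in L^2(\Omega)$:
\begin{itemize}
\item[(a)] $c\le\omega_\rho\le\pi$, $\ |\nabla\omega_\rho|\le C/\rho$, and $\|T_\rho z\|_p\le C\rho^{2/p-1}\|z\|$ for $p\ge2$;
\item[(b)] $c\,k(z,\rho)^2\le\E_\rho(z)\le Ck(z,\rho)^2$;
\item[(c)] $T_\rho z\in H^1(\Omega)$ and $\|\nabla T_\rho z-z\nabla\omega_\rho\|\le Ck(z,\rho)/\rho$.
\end{itemize}
\end{lem}

Recall that $J$ now stands for a bounded nonincreasing kernel, which we take right-continuous. With the measure $\nu=-\rho^2\,dJ(\rho)$ on $(0,d]$, the layer-cake formula gives $\cL=\int\cL_\rho\,d\nu$. We write $\cL=\cL_{\le r}+\cL_{>r}$ according to the value of $\rho$, and similarly for $\E$. The strength of the interaction at length $r$ is the nonincreasing function
\[
M(r)=\int\min\{1,\rho^2/r^2\}\,d\nu(\rho),
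\]
a variant of Pruitt's function \cite{Pr}. Lemma \ref{lem:ball} and the monotonicity properties of $k$ give
\begin{equation}\label{twosided}
\E(z)\ge cM(r)k(z,r)^2,\qquad\E_{\le r}(z)\le CM(r)r^2\|\nabla z\|^2,\qquad\|\cL_{>r}z\|_p\le2\pi M(r)\|z\|_p .
\end{equation}
Together with \eqref{knash}, this shows that for a small $c_0=c_0(\Omega)$,
\begin{equation}\label{nashM}
\lambda\|z\|^2\le\E(z)+C\lambda r^{-2}\min\{\|z\|_1,\|z\|_*\}^2\qquad\text{if }r\le1\text{ and }0\le\lambda\le c_0M(r).
\end{equation}

Because of the boundary, $\cL$ does not commute with $R_r$. The next lemma shows that the resulting error comes only from the lengths at which $M$ varies.

\begin{lem}\label{lem:comm}
Let $z\in L^2(\Omega)$ and $G(r)=k(z,r)/r$. With constants depending only on $\Omega$, for all $r>0$,
\[
\E(z,z-R_rz)\ge r\,k(z,r)\Big(cM(r)G(r)-C\int_r^\infty G(s)|M'(s)|\,ds\Big).
\]
\end{lem}

\begin{proof}
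Let $y=R_rz$, $e=z-y$ and $k=k(z,r)$. If $\rho\le r$, then
\[
\E_\rho(z,e)=\E_\rho(e)+\E_\rho(y,e)\ge-\tfrac14\E_\rho(y)\ge-C\rho^2r^{-2}k^2 .
\]
If $\rho>r$, we write $\cL_\rho z=\omega_\rho e+\zeta$, where $\zeta=\omega_\rho y-T_\rho z\in H^1(\Omega)$ and
\[
\nabla\zeta=\omega_\rho\nabla y-e\nabla\omega_\rho-(\nabla T_\rho z-z\nabla\omega_\rho).
\]
By \eqref{rep} and Lemma \ref{lem:ball},
\[
\E_\rho(z,e)=\iO\omega_\rho e^2+r^2(\nabla\zeta,\nabla y)\ge ck^2-Crk\,G(\rho).
\]
Writing $\rho\vee r=\max\{\rho,r\}$, we have in both cases
\[
\E_\rho(z,e)\ge\min\{1,\rho^2/r^2\}\,rk\,\big(cG(r)-CG(\rho\vee r)\big).
\]
We integrate with respect to $\nu$. It remains to note that $|M'(s)|=2s^{-3}\int_{(0,s]}\rho^2\,d\nu$ a.e.\ and that $k(z,\cdot)$ is nondecreasing, so
\[
\int_r^\infty G|M'|\,ds=\int\rho^2\int_{\rho\vee r}^\infty\frac{2k(z,s)}{s^4}\,ds\,d\nu\ge\frac23\int\min\{1,\rho^2/r^2\}\,G(\rho\vee r)\,d\nu.\qedhere
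\]
\end{proof}

We decrease $c_0$ so that it is at most $1$ and at most the constants $c$ of Lemmas \ref{lem:ball}(a) and \ref{lem:comm}. We then set $C_\Omega=4/c_0$. By Fubini's theorem, $M(r)\ge2\int_0^d\min\{1,\rho^2/r^2\}J(\rho)\rho\,d\rho$. So \eqref{BJ} and monotone convergence give, for all large $n$,
\begin{equation}\label{th0}
\theta_0\le\tfrac14c_0M(r)\qquad\text{for }r\le r_0.
\end{equation}
In particular, \eqref{gar} follows from \eqref{nashM}, and all the results of Section \ref{sec:weak} apply.

\begin{lem}\label{lem:reg}
There is $\gamma=\gamma(\Omega)$ such that, for a.e.\ $t>\tau/2$ at which $a\le A$, and for all $r>0$,
\begin{align}
k(a,r)&\le CA^2(1+M(r))^\gamma\,r,\label{ka}\\
k(w,r)&\le C(1+M(r))^\gamma\Big(rD+r\|w\|+\|w\|_4\sqrt{A\,k(a,r)}\Big).\label{kw}
\end{align}
\end{lem}

\begin{proof}
\textbf{Step 1.} Suppose that $z\in L^2(\Omega)$ and $H\ge\|z\|$ satisfy
\begin{equation}\label{hyp}
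\E(z,z-R_sz)+(1-\theta_0)k(z,s)^2\le Hs\,k(z,s)\qquad\text{for all }s\ge r.
\end{equation}
We claim that $k(z,r)\le CH(1+M(r))^\gamma r$. We may assume that $z$ is not constant. Let $I(s)=\int_s^\infty G|M'|$. Lemma \ref{lem:comm} gives
\[
(c_0M+1-\theta_0)G\le H+C(\Omega)I\qquad\text{on }[r,\infty).
\]
For $s\le r_0$ the term $\theta_0G$ is absorbed by means of \eqref{th0}. For $s\ge r_0$ it is at most $\theta_0H/r_0$. With $H'=(1+\theta_0/r_0)H$, we obtain $(1+M)G\le\gamma(H'+I)$ for some $\gamma=\gamma(\Omega)$. Hence
\[
-\frac d{ds}\ln(H'+I)=\frac{G|M'|}{H'+I}\le\frac{\gamma|M'|}{1+M}.
\]
Integration over $(r,\infty)$ gives $H'+I(r)\le H'(1+M(r))^\gamma$, and the claim follows.

\medskip\noindent
\textbf{Step 2.} We test $\mu=\cL u+f(u)-\theta_0u$ with $u-R_su$. Since $f'\ge1$, \eqref{rep} shows that $(f(u),u-R_su)\ge k(u,s)^2$ and $(\mu,u-R_su)\le s\|\nabla\mu\|k(u,s)$. By \eqref{est}, condition \eqref{hyp} holds for $z=u$ with $H=C$. The set $\{f'\le A\}$ is an interval on which $|f''|\le2A^2$. So $|[a]|\le2A^2|[u]|$, and \eqref{ka} follows.

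\medskip\noindent
\textbf{Step 3.} We test $g=\cL w+(a-\theta_0)w$ with $w-R_sw$. We have $[aw]=a(x)[w]+w(y)[a]$ and $k_4(a,s)^2\le A\,k(a,s)$. Thus \eqref{rep} and H\"older's inequality give
\[
(aw,w-R_sw)\ge k(w,s)^2-k(w,s)\,\|w\|_4\sqrt{A\,k(a,s)} .
\]
Since $k(a,s)/s^2$ is nonincreasing, \eqref{hyp} holds for $z=w$ with $H=D+\|w\|+r^{-1}\|w\|_4\sqrt{A\,k(a,r)}$. This proves \eqref{kw}.
\end{proof}

\subsection{The cubic term for slowly varying interactions}

The point of the next proposition is that $A$ enters the conclusion only through its logarithm.

\begin{prop}\label{prop:slow}
There is $\ell=\ell(\Omega)\ge9$ with the following property. Let $A$ be large, let $1\le\Lambda\le A$, and set $r_\pm=A^{\pm\ell}Z^{-1/2}$. At a.e.\ time $t>\tau/2$ at which
\begin{equation}\label{slow}
a\le A,\qquad r_+\le r_0,\qquad M(r_-)\le A^4,\qquad1+M(r_-)\le\Lambda\big(1+M(r_+)\big),
\end{equation}
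we have
\[
X\le\tfrac12D^2+C\Lambda^2KZ^2 .
\]
\end{prop}

\begin{proof}
We write $r=r_-$. Note that $r_+\le1$ implies $\sqrt Z\ge A^\ell$. Until the end of Step 3 we use only that $\ell\ge9$.

\medskip\noindent
\textbf{Step 1. Estimates in $L^p$.} By \eqref{twosided}, $\E(g)\le CA^4(\|g\|^2+r^2D^2)$. Hence
\[
\|g\|^2=\E(w,g)+((a-\theta_0)w,g)\le CA^2\sqrt Z\,(\|g\|+rD),
\]
which implies
\begin{equation}\label{gL2}
\|g\|\le CA^2\sqrt Z+rD .
\end{equation}

Let $r'=r_+/A\ge r$ and $N=\nu((r',\infty))\le A^4$. By \eqref{slow},
\[
M(r_+)\le N+A^{-2}M(r')\le N+A^{-1}(1+M(r_+)).
\]
So $1+N\ge\frac12(1+M(r_+))$. With \eqref{th0} and \eqref{slow}, this gives
\[
c_0N+1-\theta_0\ge\frac{c_0}4\big(1+M(r_+)\big)\ge\frac{c_0}{4\Lambda}\big(1+M(r)\big).
\]
We test $g=\cL w+(a-\theta_0)w$ with $|w|^{p-2}w$, where $p\ge4$. The contribution of $\cL_{\le r'}$ is nonnegative, and for $\rho>r'$ we use Lemma \ref{lem:ball}(a). We find
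\[
(c_0N+1-\theta_0)\|w\|_p\le\|g\|_p+CA^4(r')^{2/p-1}\sqrt Z .
\]
Since $(r')^{2/p-1}\le A^{-(\ell-1)/2}Z^{1/2-1/p}$ and $\ell\ge9$, it follows that
\begin{equation}\label{wLp}
(1+M(r))\|w\|_p\le C\Lambda\big(\|g\|_p+Z^{1-1/p}\big),\qquad p\ge4.
\end{equation}

\medskip\noindent
\textbf{Step 2. Large dissipation.} Suppose that $D\ge A^8Z$. Then \eqref{gL2} gives $\|g\|\le CA^{-6}Z^{-1/2}D$, and \eqref{GN} gives $\|g\|_4^2\le CA^{-6}Z^{-1/2}D^2$. By \eqref{wLp}, for large $A$,
\[
X\le A^2\|w\|\|w\|_4^2\le CA^4\sqrt Z\,\big(\|g\|_4^2+Z^{3/2}\big)\le CA^{-2}D^2\le\tfrac12D^2 .
\]

We assume from now on that $D\le A^8Z$. Then $\|g\|\le CA^2\sqrt Z\le CZ$, and \eqref{GN} and \eqref{wLp} give
\begin{equation}\label{both}
\|g\|_p+(1+M(r))\|w\|_p\le C\Lambda\sqrt p\,A^{4/p}Z^{-1/p}(D+Z),\qquad p\ge4.
\end{equation}

\medskip\noindent
\textbf{Step 3. Short jumps.} Let $\varphi=a|w|w$ and $h=r\sqrt Z=A^{-\ell}$. In this step, $\lesssim$ denotes an inequality up to a factor $CA^b$, where $b$ depends only on $\Omega$, and in particular not on $\ell$.

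By \eqref{both}, $\|w\|_4\lesssim Z^{3/4}$ and $\|w\|_8\lesssim Z^{7/8}$. Lemma \ref{lem:reg} then gives
\[
k(a,r)\lesssim r,\qquad k(w,r)\lesssim rZ+r^{1/2}Z^{3/4}\lesssim h^{1/2}Z^{1/2}.
\]
By interpolation,
\[
k_4(a,r)\lesssim h^{1/2}Z^{-1/4},\qquad k_4(w,r)\le k(w,r)^{1/3}k_8(w,r)^{2/3}\lesssim h^{1/6}Z^{3/4}.
\]
Since $|[\varphi]|\le w(y)^2|[a]|+A(|w(x)|+|w(y)|)|[w]|$, we obtain
\[
k(\varphi,r)\le\|w\|_8^2\,k_4(a,r)+2A\|w\|_4\,k_4(w,r)\lesssim h^{1/6}Z^{3/2}.
\]
We also have $\|\cL_{\le r}w\|=\|g-(a-\theta_0)w-\cL_{>r}w\|\lesssim\sqrt Z$. Splitting $\varphi=(\varphi-R_r\varphi)+R_r\varphi$ and using \eqref{twosided}, we find
\[
|\E_{\le r}(w,\varphi)|\le\|\cL_{\le r}w\|\,\|\varphi-R_r\varphi\|+\E(w)^{1/2}\E_{\le r}(R_r\varphi)^{1/2}\lesssim\sqrt Z\,k(\varphi,r)\lesssim A^{-\ell/6}Z^2 .
\]
We now fix $\ell=\max\{9,6b\}$, where $b$ is the exponent implicit in this last estimate. Then
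\begin{equation}\label{short}
|\E_{\le r}(w,\varphi)|\le CZ^2 .
\end{equation}

\medskip\noindent
\textbf{Step 4. Conclusion.} We have
\[
X=(aw,\varphi)=(g+\theta_0w-\cL_{>r}w,\varphi)-\E_{\le r}(w,\varphi).
\]
Take $p=K$, so that $A^{1/p}=e$. By \eqref{twosided} and \eqref{both},
\[
\|g+\theta_0w-\cL_{>r}w\|_p\le C\Lambda\sqrt K\,Z^{-1/p}(D+Z).
\]
Moreover, $\|\varphi\|_1\le2Z$ by \eqref{Z}, and $\|\varphi\|\le A\|w\|_4^2\le CA^{21}Z^{3/2}$ by \eqref{both}. Therefore
\[
\|\varphi\|_{p/(p-1)}\le\|\varphi\|_1^{1-2/p}\|\varphi\|^{2/p}\le CZ^{1+1/p}.
\]
Together with \eqref{short}, these bounds give $X\le C\Lambda\sqrt K\,Z(D+Z)$. Young's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Part (i) is Proposition \ref{prop:lim}, since \eqref{gar} has been verified. For (ii) and (iii), let $A$ be large and set
\[
L=\frac{K^2}{\sqrt{\ln K}},\qquad\Lambda=K^{1/4}.
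\]
We show that
\begin{equation}\label{goal}
\ln Z\le CL\qquad\text{on every $A$-interval }[t_0,t_1].
\end{equation}
Since $L=o(K^2)$, we can then fix $A$, independently of the kernel and of $n$, so that $C_1\sqrt{1+CL}<K$. The theorem then follows from Lemma \ref{lem:red}.

\medskip\noindent
\textbf{Case 1: $M(e^{-L})\ge A^4$.} For large $A$ we may use \eqref{nashM} with $r=e^{-L}$ and $\lambda=A^3$. This gives \eqref{nashA} with $B=CA^3e^{2L}$, and \eqref{goal} follows from Proposition \ref{prop:strong}.

\medskip\noindent
\textbf{Case 2: $M(e^{-L})<A^4$.} The function
\[
\Psi(\sigma)=\ln\big(1+\min\{M(e^{-\sigma/2}),A^4\}\big)
\]
is continuous and nondecreasing on $\R$, with values in $[0,5K]$. Hence
\[
\int_\R\big(\Psi(\sigma+2\ell K)-\Psi(\sigma-2\ell K)\big)\,d\sigma\le20\,\ell K^2 .
\]
The set on which the integrand exceeds $\ln\Lambda$ therefore has measure at most $80\,\ell K^2/\ln K$. For large $A$ this is at most $L/4$. So the set
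\[
S=\big\{\sigma\in[L/2,L]:\ \Psi(\sigma+2\ell K)-\Psi(\sigma-2\ell K)\le\ln\Lambda\big\}
\]
has measure at least $L/4$.

Put $s(t)=\ln Z(t)$, so that $r_\pm=e^{-(s\mp2\ell K)/2}$. If $s\in S$ and $A$ is large, then $e^{-L}\le r_-\le r_+\le r_0$, and all the conditions in \eqref{slow} hold. By Proposition \ref{prop:slow} and \eqref{ode},
\[
s'\le CK^{3/2}Z+2\beta\qquad\text{a.e.\ on }\{t\in[t_0,t_1]:s(t)\in S\}.
\]
We have $s(t_0)\le\ln C_0<L/2$. Suppose that $s(t_2)=L$ for some $t_2\le t_1$. The change of variables formula for absolutely continuous functions, \eqref{qt} and \eqref{Z} then give
\[
\frac L4\le|S|=\int_{t_0}^{t_2}\mathbf 1_S(s)\,s'\,dt\le CK^{3/2}.
\]
This is false for large $A$. Hence $s<L$ on $[t_0,t_1]$, which proves \eqref{goal}.\qed

\section{The nonlocal Model H}\label{sec:H}

We now couple \eqref{model} with
\begin{equation}\label{NS}
\partial_t\vv+(\vv\cdot\nabla)\vv-\eta_0\Delta\vv+\nabla P=-u\nabla\mu,\qquad\operatorname{div}\vv=0,\qquad\vv|_{\partial\Omega}=0,
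\end{equation}
where the viscosity $\eta_0>0$ is constant. The force differs from the usual $\mu\nabla u$ by a gradient.

By a weak solution we mean a triple in which $\vv$ is a Leray solution of \eqref{NS}, the pair $(u,\mu)$ is as in Section \ref{sec:weak}, and for a.e.\ $t$
\[
\frac12\|\vv(t)\|^2+\frac12\E(u(t))+\iO\Big(F(u(t))-\frac{\theta_0}2u(t)^2\Big)+\int_0^t\big(\eta_0\|\nabla\vv\|^2+\|\nabla\mu\|^2\big)\le E_0 .
\]
Here $\E$ refers to the original kernel, and $E_0$ bounds the initial energy. For $W^{1,1}$ kernels, see \cite{GGG17,HKP} for the existence theory.

\begin{cor}
Parts (ii) and (iii) of Theorems \ref{main1} and \ref{main2} hold for every weak solution of \eqref{model}, \eqref{NS} with $u_0\in\mathcal I_0$. The constants depend on $\eta_0$ and $E_0$ in place of $C_\vv$.
\end{cor}

\begin{proof}
Since $|u|\le1$, the energy inequality bounds $u\nabla\mu$ and $\nabla\vv$ in $L^2(0,\infty;L^2(\Omega))$, and $\vv$ in $L^\infty(0,\infty;L^2(\Omega))$, independently of the kernel. Planar Leray solutions with a square integrable force are unique and are strong for positive times, with bounds depending only on these norms \cite[Chapter III]{T}. So $\vv(\cdot+\tau/2)$ satisfies $\mathbf A_\vv$ with $C_\vv=C_\vv(\Omega,\theta_0,\eta_0,E_0,\tau)$. Moreover, $u(\tau/2)\in\mathcal I_0$ by weak continuity. We apply the two theorems with initial time $\tau/2$ and with $\tau/2$ in place of $\tau$.
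\end{proof}

By Remark \ref{rem:loc}, this gives the uniform confinement interval which is missing in \cite{HKP}, for the logarithmic potential in smooth bounded planar domains.

\appendix

\section{Two technical proofs}\label{app:tech}

\subsection{Proof of Lemma \ref{lem:Q}}

In this proof the constants may depend on $n$, and all spaces are local in time on $(\tau/2,\infty)$. By \eqref{est} and \eqref{qual}, we have $u\in H^1_tL^2_x\cap L^\infty_tL^4_x$ and $\mu\in L^\infty_tH^1_x$. Let $w^h,g^h,\qq^h$ be the forward difference quotients in time of $u,\mu,\qq$. Then
\[
g^h=\cL w^h+(a^h-\theta_0)w^h,\qquad a^h=\int_0^1f'(u+\vartheta hw^h)\,d\vartheta,\qquad|\partial_ta^h|\le C\big(|w|+|w(\cdot+h)|\big).
\]
The function $Q^h=(g^h,w^h)$ is absolutely continuous. Testing the equation for $w^h$ with $g^h$ gives
\begin{equation}\label{Qh}
(Q^h)'+2\|\nabla g^h\|^2=\iO\partial_ta^h\,(w^h)^2+2(\qq^h,\nabla g^h).
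\end{equation}

By \eqref{gar} and \eqref{est}, $1+\|w^h\|^2\le Q^h+C$. Since $\|g^h\|\le C\|w^h\|$, inequalities \eqref{qual} and \eqref{GN} give
\[
\|w^h\|_4^2\le C\|w^h\|\big(\|\nabla g^h\|+\|w^h\|\big).
\]
Also $\|\qq^h\|\le\|\vv\|_\infty\|w^h\|+C\|\vv^h\|$, where $\vv^h$ is the difference quotient of $\vv$. It follows that
\[
(Q^h)'+\|\nabla g^h\|^2\le C\big(1+\|\partial_ta^h\|^2+\|\vv\|_\infty^2+\|\vv^h\|^2\big)(Q^h+C).
\]
Both factors on the right are bounded in $L^1_t$ uniformly in $h$. The uniform Gronwall lemma yields $w\in L^\infty_tL^2_x$ and $g\in L^2_tH^1_x$, and then $w\in L^4_tL^4_x$ and $\partial_t\qq\in L^2_tL^2_x$.

Difference quotients are time averages of derivatives. So $w^h\to w$ in $L^4_tL^4_x$, $g^h\to g$ in $L^2_tH^1_x$, and $\qq^h\to\partial_t\qq$ in $L^2_tL^2_x$. Since $f'$ and $f''$ are bounded and continuous, we also have $\partial_ta^h\to f''(u)w$ in $L^2_tL^2_x$ and $Q^h\to Q$ in $L^1_t$. We conclude by passing to the limit in \eqref{Qh} in the sense of distributions.\qed

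\subsection{Proof of Lemma \ref{lem:ball}}

The bounds on $\omega_\rho$ hold because $\Omega$ is a Lipschitz domain, and the bound on $T_\rho$ is Young's convolution inequality. In the sense of distributions,
\[
\nabla T_\rho z(x)=\rho^{-3}\int_{|h|=\rho}(z\mathbf 1_\Omega)(x+h)\,h\,dS(h).
\]
Taking $z=1$ completes the proof of (a).

Write $z=(z-R_\rho z)+R_\rho z$, and extend the second term, minus its mean, to $H^1(\R^2)$. This gives
\[
\int_{\Omega\cap(\Omega-h)}|z(x+h)-z(x)|^2\,dx\le Ck(z,\rho)^2\qquad\text{for }|h|\le\rho .
\]
The upper bound in (b) follows by integration in $h$. Part (c) follows from Minkowski's inequality, because
\[
\nabla T_\rho z(x)-z(x)\nabla\omega_\rho(x)=\rho^{-3}\int_{|h|=\rho}\mathbf 1_\Omega(x+h)\big(z(x+h)-z(x)\big)\,h\,dS(h).
\]

For the lower bound in (b), let $\zeta(x)$ be the mean of $z$ over $\Omega$ with weight $(1-|x-y|/\rho)_+$. The integral of this weight is at least $c\rho^2$, and its gradient is at most $1/\rho$. Therefore
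\[
|\zeta(x)-z(x)|+\rho|\nabla\zeta(x)|\le C\rho^{-2}\int_{\Omega\cap\{|y-x|<\rho\}}|z(y)-z(x)|\,dy .
\]
By the Cauchy--Schwarz inequality, $k(z,\rho)^2\le\|z-\zeta\|^2+\rho^2\|\nabla\zeta\|^2\le C\E_\rho(z)$.\qed

\section{Quoted results}\label{app:ineq}

\subsection{Borderline Sobolev inequalities and the Neumann problem}

The constants here depend only on $\Omega$. We use the Moser--Trudinger inequality in its $L^p$ form \cite{O},
\begin{equation}\label{GN}
\|z\|_p\le C\sqrt p\,\|z\|^{2/p}\|z\|_{H^1}^{1-2/p},\qquad2\le p<\infty,
\end{equation}
and the logarithmic inequality of Brezis and Wainger \cite{BW},
\begin{equation}\label{BW}
\|z\|_\infty\le C\big(1+\|z\|_{H^1}\big)\sqrt{\ln\big(e+\|z\|_{W^{1,4}}\big)} .
\end{equation}
Both pass from $\R^2$ to $\Omega$ by extension.

Suppose that $z\in H^1(\Omega)$ satisfies $(\nabla z,\nabla\eta)=(\qq,\nabla\eta)-(w,\eta)$ for all $\eta\in H^1(\Omega)$. The $L^p$ theory of the weak Neumann problem \cite{SS} gives
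\begin{equation}\label{neu}
\|\nabla z\|_4\le C\big(\|\qq\|_4+\|w\|\big).
\end{equation}

\subsection{Ponce's compactness theorem}

\begin{lem}[{\cite[Theorem 1.2]{Po}}]\label{lem:ponce}
Let $\varrho_i\ge0$ be radial functions on $\R^2$ of integral one, whose supports shrink to the origin. Let $(z_i)$ be bounded in $L^2(\Omega)$, with
\[
\iO\iO\frac{|z_i(x)-z_i(y)|^2}{|x-y|^2}\,\varrho_i(x-y)\,dx\,dy\le B .
\]
Then $(z_i)$ is relatively compact in $L^2(\Omega)$. Every limit point $z$ belongs to $H^1(\Omega)$ and satisfies $\|\nabla z\|^2\le2B$.
\end{lem}

\begin{thebibliography}{99}\small

\bibitem{ABG} H. Abels, S. Bosia, M. Grasselli, Cahn--Hilliard equation with nonlocal singular free energies, \emph{Ann. Mat. Pura Appl.} 194 (2015), 1071--1106.

\bibitem{AH} H. Abels, C. Hurm, Strong nonlocal-to-local convergence of the Cahn--Hilliard equation and its operator, \emph{J. Differential Equations} 402 (2024).

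\bibitem{BW} H. Brezis, S. Wainger, A note on limiting cases of Sobolev embeddings and convolution inequalities, \emph{Comm. Partial Differential Equations} 5 (1980), 773--789.

\bibitem{CEGP} D. Caetano, C. M. Elliott, M. Grasselli, A. Poiatti, Regularisation and separation for evolving surface Cahn--Hilliard equations, \emph{SIAM J. Math. Anal.} 55 (2023).

\bibitem{DRST} E. Davoli, H. Ranetbauer, L. Scarpa, L. Trussardi, Degenerate nonlocal Cahn--Hilliard equations: well-posedness, regularity and local asymptotics, arXiv:1902.04469.

\bibitem{DST1} E. Davoli, L. Scarpa, L. Trussardi, Nonlocal-to-local convergence of Cahn--Hilliard equations: Neumann boundary conditions and viscosity terms, arXiv:1908.00945.

\bibitem{DST2} E. Davoli, L. Scarpa, L. Trussardi, Local asymptotics for nonlocal convective Cahn--Hilliard equations with $W^{1,1}$ kernel and singular potential, arXiv:1911.12770.

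\bibitem{GGG17} C. G. Gal, A. Giorgini, M. Grasselli, The nonlocal Cahn--Hilliard equation with singular potential: well-posedness, regularity and strict separation property, \emph{J. Differential Equations} 263 (2017), 5253--5297.

\bibitem{GGG23} C. G. Gal, A. Giorgini, M. Grasselli, The separation property for 2D Cahn--Hilliard equations: local, nonlocal and fractional energy cases, \emph{Discrete Contin. Dyn. Syst.} 43 (2023), 2270--2304.

\bibitem{GP} C. G. Gal, A. Poiatti, Unified framework for the separation property in binary phase-segregation processes with singular entropy densities, \emph{European J. Appl. Math.} 36 (2025).

\bibitem{GL} G. Giacomin, J. L. Lebowitz, Phase segregation dynamics in particle systems with long range interactions. I. Macroscopic limits, \emph{J. Stat. Phys.} 87 (1997), 37--61.

\bibitem{G} A. Giorgini, On the separation property and the global attractor for the nonlocal Cahn--Hilliard equation in three dimensions, arXiv:2303.06013.

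\bibitem{GGM} A. Giorgini, M. Grasselli, A. Miranville, The Cahn--Hilliard--Oono equation with singular potential, \emph{Math. Models Methods Appl. Sci.} 27 (2017), 2485--2510.

\bibitem{HKP} C. Hurm, P. Knopf, A. Poiatti, Nonlocal-to-local convergence rates for strong solutions to a Navier--Stokes--Cahn--Hilliard system with singular potential, arXiv:2403.10947.

\bibitem{MPGGP} A. Miniguano-Trujillo, A. Poiatti, M. Grasselli, B. D. Goddard, J. W. Pearson, Singularities in phase separation models: a spectral element approach for the nonlocal Cahn--Hilliard equation, arXiv:2604.19521.

\bibitem{MZ} A. Miranville, S. Zelik, Robust exponential attractors for Cahn--Hilliard type equations with singular potentials, \emph{Math. Methods Appl. Sci.} 27 (2004), 545--582.

\bibitem{O} T. Ozawa, On critical cases of Sobolev's inequalities, \emph{J. Funct. Anal.} 127 (1995), 259--269.

\bibitem{P} A. Poiatti, The 3D strict separation property for the nonlocal Cahn--Hilliard equation with singular potential, \emph{Anal. PDE} 18 (2025).

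\bibitem{Po} A. C. Ponce, An estimate in the spirit of Poincar\'e's inequality, \emph{J. Eur. Math. Soc.} 6 (2004), 1--15.

\bibitem{Pr} W. E. Pruitt, The growth of random walks and L\'evy processes, \emph{Ann. Probab.} 9 (1981), 948--956.

\bibitem{SS} C. G. Simader, H. Sohr, A new approach to the Helmholtz decomposition and the Neumann problem in $L^q$-spaces for bounded and exterior domains, in \emph{Mathematical Problems Relating to the Navier--Stokes Equation}, World Scientific, 1992, 1--35.

\bibitem{T} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, AMS Chelsea, 2001.

\end{thebibliography}
\end{document}
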